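\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem{theorem}
\declaretheorem{lemma}
\declaretheorem{example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{Tight Welfare Bounds for Two-Sided Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting, Fusco, Lazos, Leonardi and Reiffenh\"auser showed that one sample from each seller gives a truthful, budget-balanced $2$-approximation of the optimal welfare in two-sided markets with subadditive buyers. Even for XOS buyers and fully known priors, $2$ has remained the best known factor. We determine the optimal factor. It is $e/(e-1)$ for XOS buyers and $2$ for subadditive buyers. It is $d/(1-e^{-d})$ on level $d$ of the MPH hierarchy, whose levels exhaust all monotone valuations.

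We first prove that these factors cannot be improved, even by mechanisms that know all priors and satisfy only Bayesian incentive compatibility, interim individual rationality and budget balance in expectation. For subadditive buyers, a single sample is therefore as good as the full prior.

We then give one dominant-strategy, ex post budget-balanced mechanism that is optimal on all MPH levels at once. It needs one quantile of each seller's distribution and no information about the buyers.

Finally, $O(d/\varepsilon)$ samples per seller come within a factor $1+\varepsilon$ of the optimal ratio, and two samples already beat the factor $2$ for XOS buyers.
\end{abstract}

\section{Introduction}

A platform that buys from some of its users and sells to others must elicit private values on both sides, and must pay the sellers out of what it collects from the buyers. Myerson and Satterthwaite~\cite{MS83} proved that individual rationality (IR), incentive compatibility and budget balance (BB) then rule out full efficiency. One therefore asks what fraction of the optimal social welfare can be guaranteed.

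For buyers with combinatorial valuations and sellers with one item each, the best known answer is one half. D\"utting et al.~\cite{DFLLR} obtain it for subadditive buyers with a dominant-strategy incentive compatible (DSIC) mechanism that offers each seller a sample from her own distribution. The following standard example shows where the other half goes.

\begin{example}[Pricing at a fixed quantile]
A buyer has value $1$, and trade is offered at the $q$-quantile of the seller's distribution. If the seller's value is uniform on $[0,\varepsilon]$, the welfare is at most $q+\varepsilon$. If it is $0$ with probability $q-\varepsilon$ and $1+\varepsilon$ otherwise, the buyer refuses, and the welfare is about $1-q$. The optimum is at least $1$ in both cases, so no fixed $q$ beats one half.
\end{example}

With one buyer and one item, a random quantile does better~\cite{BD21}. We ask how much better one can do in combinatorial markets, with any mechanism and any amount of prior information. We answer this for subadditive buyers and for every level of the \emph{maximum over positive hypergraphs} (MPH) hierarchy~\cite{FFIILS15}. Level $d$ allows complementarities among $d$ items, and level $1$ is the class XOS. Throughout, let
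\[
\rho_d=\frac{1-e^{-d}}{d}.
\]

\subsection{Incentive Barriers: What Full Priors Cannot Achieve}

Call a mechanism \emph{Bayesian} if it is Bayesian incentive compatible, interim IR, and BB in expectation. It may be randomized and may depend arbitrarily on all priors.

\begin{restatable}[Impossibility; Section~\ref{sec:lower}]{theorem}{thmlower}\label{thm:lower}
Let $\varepsilon>0$ and $d\ge1$. There are markets with independent priors in which no Bayesian mechanism obtains more than
\begin{enumerate}
\item[(a)] a $\frac12+\varepsilon$ fraction of the optimal welfare, with one subadditive buyer;
\item[(b)] a $\rho_d+\varepsilon$ fraction of the optimal welfare, with i.i.d.\ MPH-$d$ buyers;
\item[(c)] an $\varepsilon$ fraction of the optimal gains from trade, with i.i.d.\ XOS buyers.
\end{enumerate}
\end{restatable}

The lower bound of $2$ in~\cite{DFLLR} concerns bilateral trade and deterministic mechanisms that see one seller sample. Part (a) shows that for subadditive buyers the factor $2$ survives randomization, full priors and Bayesian incentives. Part (c) comes from the same construction as (b). It shows that the single-sample approximation of gains from trade asked for in~\cite{DFLLR} does not exist for XOS buyers.

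\subsection{A Matching Mechanism for All Levels of Complementarity}

Call a mechanism \emph{strong} if it is DSIC, IR and BB for every outcome of its coins and samples and every valuation profile. Every strong mechanism is Bayesian. Our positive results use the \emph{adjusted VCG} mechanism of~\cite{BD14,DFLLR}. It posts a price to each seller and then runs VCG on the buyers, with these prices deducted from the objective. Our main result is a choice of prices that meets the bound of Theorem~\ref{thm:lower}(b).

\begin{restatable}[Common Quantile; Section~\ref{sec:upper}]{theorem}{thmupper}\label{thm:upper}
Draw one number $Q$ with density $1/q$ on $[1/e,1]$, and run adjusted VCG with every seller priced at the $Q$-quantile of her own distribution. This mechanism is strong. For every $d\ge1$ and all MPH-$d$ buyers, it obtains at least a $\rho_d$ fraction of the optimal welfare in expectation.
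\end{restatable}

The optimal ratio for MPH-$d$ buyers is thus exactly $d/(1-e^{-d})$, for strong and Bayesian mechanisms alike. For XOS buyers this improves the factor $2$ of~\cite{DFLLR,BK21} to $e/(e-1)\approx1.582$. For $d\ge2$ we know of no earlier bound.

The density $1/q$ is the one that Blumrosen and Dobzinski~\cite{BD21} use for bilateral trade. Their analysis cannot simply be applied item by item. The optimal allocation depends on the sellers' values, so the value that it assigns to an item is correlated with the value of its seller. We instead add the sellers to the market in the order of their quantiles, and bound the rate at which the optimal welfare grows.

\subsection{Near-Optimal Mechanisms from Samples}

The quantiles can be replaced by order statistics.

\begin{restatable}[Samples; Section~\ref{sec:samples}]{theorem}{thmsamples}\label{thm:samples}
There are strong mechanisms that use no information about the buyers and obtain the following fractions of the optimal welfare:
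\begin{enumerate}
\item[(a)] $\bigl(1-\frac{ed}{k+1}\bigr)\rho_d$ for MPH-$d$ buyers, with $k$ samples per seller;
\item[(b)] $17/32$ for XOS buyers, with two samples per seller;
\item[(c)] $1/2$ for subadditive buyers, with one sample of the sellers' value vector, even if the sellers' values are arbitrarily correlated.
\end{enumerate}
\end{restatable}

Part (c) is the main theorem of~\cite{DFLLR} with a shorter proof that does not need independent sellers. By Theorem~\ref{thm:lower}(a), further samples cannot improve it. For XOS buyers, in contrast, a second sample already helps.

VCG may be intractable, but it can be replaced by a one-sided approximation mechanism.

\begin{restatable}[Black Box; Section~\ref{sec:blackbox}]{theorem}{thmblackbox}\label{thm:blackbox}
Let $M$ be a DSIC and IR one-sided mechanism with nonnegative payments that is $\alpha$-approximate on every profile of XOS valuations. One call to $M$ gives a DSIC, IR and BB two-sided mechanism for XOS buyers with ratio $\alpha e/(e-1)$ from the sellers' quantiles, or $32\alpha/17$ from two samples per seller. If $M$ is $\alpha$-approximate for subadditive valuations, one sample gives ratio $2\alpha$ for subadditive buyers.
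\end{restatable}

The reduction is that of~\cite{DFLLR}, where the bound is $\max\{2\alpha,3\}$ for XOS buyers and one sample.

\subsection{Related Work}

For bilateral trade, Blumrosen and Dobzinski~\cite{BD14,BD21} obtained the factor $2$ with the median and $e/(e-1)$ with a random quantile. Kang, Pernice and Vondr\'ak~\cite{KPV22} improved on the latter slightly. Cai and Wu~\cite{CW23} and Liu, Ren and Wang~\cite{LRW23} nearly determined the best fixed-price guarantee, and Jiang, Gao and Cai~\cite{JGC26} found its exact value, about $0.738$. Pricing at a random order statistic of the samples is due to Cai and Wu~\cite{CW23}. With one seller sample, randomized fixed prices cannot beat one half~\cite{LRW23}. For Bayesian mechanisms, Liu, Qin and Wang~\cite{LQW26} proved that the optimal fraction is about $0.888$, in bilateral trade and in matching markets with scalar values. Theorem~\ref{thm:lower} shows that neither constant extends to XOS buyers.

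For combinatorial buyers, the earlier factors are $8$ for subadditive valuations~\cite{BD14}, $6$ for XOS valuations~\cite{CGKLRT20}, and the factor $2$ of~\cite{DFLLR}. Braun and Kesselheim~\cite{BK21} also obtain $2$ for XOS buyers from full priors. Their mechanism is online and strongly budget balanced, which ours is not.

Our lower bounds draw on two earlier ideas. Theorem~\ref{thm:lower}(a) uses the observation of Mailath and Postlewaite~\cite{MP90} that a project needing the consent of many privately informed agents is almost never carried out. Part (b) is close in spirit to the bound of $e/(e-1)$ that Dobzinski and Shaulker~\cite{DS24} prove for bilateral trade with \emph{correlated} values and a dominant strategy for one side. It combines buyer types at widely separated scales with sellers who leave a price-setting buyer almost indifferent among all prices. Here all agents are independent and none needs a dominant strategy.

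For gains from trade, Bayesian mechanisms obtain half of the optimum in bilateral trade~\cite{LQRW26}. Bergemann et al.~\cite{BCWWX26} extend this to additive values over a public downward-closed family of feasible trades. This is consistent with Theorem~\ref{thm:lower}(c). In their model the mechanism selects the trades, whereas an XOS buyer selects her best additive clause after receiving her bundle, including after a misreport.

\section{Model and Definitions}\label{sec:model}

\paragraph{Two-Sided Markets.}
There are finite sets $\cB$ of buyers and $\cS$ of sellers. Seller $j$ owns one item, also called $j$, and has a private value $c_j\ge0$ for it, drawn from $F_j$. These values are independent, except in Theorem~\ref{thm:samples}(c). Buyer $b$ has a private monotone valuation $v_b:2^{\cS}\to\mathbb{R}_{\ge0}$ with $v_b(\emptyset)=0$, independent of the sellers' values. For a vector $x$ we write $x(T)=\sum_{j\in T}x_j$.

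An allocation gives disjoint bundles $S_b$ to the buyers. The positive results allow any downward-closed constraint on the set of buyers with nonempty bundles, and the lower bounds use no constraint. The welfare $\SW$ of an allocation is $\sum_bv_b(S_b)$ plus the sellers' values for the unsold items. Its gains from trade are $\SW-c(\cS)$. We write $\OPT$ for the maximum welfare and assume $\E[\OPT]<\infty$.

\paragraph{Valuations.}
A valuation $v$ is \emph{subadditive} if $v(T\cup T')\le v(T)+v(T')$ for all $T,T'$. A \emph{clause of rank $d$} is a function $w(T)=\sum_{H\subseteq T}w_H$, where $w_H\ge0$ and $H$ ranges over sets with $1\le|H|\le d$. A valuation is \emph{MPH-$d$} if it is a pointwise maximum of such clauses. XOS is the class MPH-$1$, and every monotone valuation on $m$ items is MPH-$m$~\cite{FFIILS15}.

\paragraph{Mechanisms and Goals.}
A mechanism maps reports to an allocation and payments, and utilities are quasi-linear. It is DSIC if truth-telling is optimal whatever the others report. It is IR if a truthful agent does at least as well as without trade, and BB if the buyers pay at least what the sellers receive. Strong mechanisms satisfy these conditions pointwise. For Bayesian mechanisms, the first two need only hold for each type in expectation over the other agents' types and the coins, and the third in expectation over everything. Payments of Bayesian mechanisms are arbitrary integrable transfers. A mechanism obtains a fraction $\rho$, or has ratio $1/\rho$, if $\E[\SW]\ge\rho\,\E[\OPT]$.

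\paragraph{Remark.}
In~\cite{DFLLR}, a seller with several items and additive values is treated as several sellers with one item each. Our welfare bounds carry over under this convention when the item values are independent. However, adjusted VCG is not truthful for a seller who coordinates her reports. Suppose that she has two worthless items, priced at $1$ and $2$, and faces a unit-demand buyer who values either at $10$. She gains by withholding the first item. We therefore claim truthfulness only for sellers with one item.

\section{Impossibility with Full Prior Information}\label{sec:lower}

\thmlower*

\subsection{Subadditive Buyers}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
There are $m\ge2$ sellers. Each has value $h=m^{-1/2}$ with probability $\eta=m^{-3/4}$, and value $0$ otherwise. The buyer has a known valuation: $2$ for $\cS$, and $1$ for every other nonempty set. This valuation is subadditive, and $\OPT\ge2$.

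Fix a Bayesian mechanism, and let $\mathcal{E}$ be the event that the buyer receives all items. By interim IR, seller $j$ with value $h$ is paid at least $h\,\P(\mathcal{E}\mid c_j=h)$ in expectation. With value $0$ she is paid at least as much, since she could report $h$. The expected total payment to the sellers is thus at least
\[
\frac h\eta\sum_j\P(\mathcal{E}\text{ and }c_j=h)\ \ge\ \frac h\eta\bigl(\P(\mathcal{E})-(1-\eta)^m\bigr).
\]
The buyer pays at most $2$ in expectation, so $\P(\mathcal{E})\le2m^{-1/4}+\exp(-m^{1/4})$. Hence $\E[\SW]\le1+\P(\mathcal{E})+m\eta h$, which tends to $1$ as $m\to\infty$.
\end{proof}

\subsection{XOS and MPH-$d$ Buyers}

In the next market, every buyer wants a large block of items, but gets a fraction $u$ of that value from any single item. Buyers occur at many scales. Each can obtain the fraction $u$ almost for free by imitating a buyer of lower scale, and what she can still be charged is slightly too little to pay for a block.

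Fix $d\ge1$ and $u\in(0,1)$. On $[0,1]$ define
\[
g(q)=\max\{q^d-u,0\},\qquad \sigma(q)=g(q)/q,\qquad \gamma(q)=g'(q),
\]
with $\sigma(0)=0$ and a one-sided derivative at the kink. The function $g$ is convex with $g(0)=0$, hence superadditive. The function $\sigma$ is nondecreasing and Lipschitz, and $\gamma$ is nondecreasing with values in $[0,d]$. Let
\[
\mu=\int_0^1\sigma(q)\dd q=\frac{1-u+u\ln u}{d}.
\]
For an integer $L>d$, put $\delta=L^{-1/4}$ and build the following market.
\begin{itemize}
\item For each \emph{level} $\ell=1,\dots,L$ there are $n_\ell=L^{L+1-\ell}$ disjoint \emph{blocks} of $L$ sellers. A seller $j$ of level $\ell$ has value $(1+\delta)L^{\ell-1}\sigma(U_j)$, where the $U_j$ are independent and uniform on $[0,1]$.
\item There are $n=\sum_\ell n_\ell$ independent buyers. Each has type $\ell$ with probability $n_\ell/n$, and then has valuation
\[
v^\ell(T)=L^\ell\max\Bigl\{u\,\ind{T\ne\emptyset},\ \max_{K\text{ block of level }\ell}\tbinom{|T\cap K|}{d}\Big/\tbinom Ld\Bigr\}.
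\]
\end{itemize}
Each $v^\ell$ is MPH-$d$: it has one clause for each single item, and one complete $d$-uniform clause for each block of level $\ell$.

Let $W=L^{L+2}$, so that $n_\ell L^\ell=W/L$ for every $\ell$. The number $N_\ell$ of buyers of type $\ell$ has mean $n_\ell\ge L$ and variance at most $n_\ell$. Giving whole blocks to buyers of the same level shows that
\begin{equation}\label{eq:bench}
\E[\OPT]\ge\sum_\ell L^\ell\,\E[\min\{N_\ell,n_\ell\}]\ge(1-L^{-1/2})W.
\end{equation}
Also, $\E[c(\cS)]=(1+\delta)\mu W$.

Fix a Bayesian mechanism. Let $\ell_b$ be the type of buyer $b$, let $\ell_K$ be the level of block $K$, and let $q_K$ be the fraction of $K$ that is sold. Define $X=\sum_KL^{\ell_K}g(q_K)$. Since $\binom xd/\binom Ld\le(x/L)^d$ for $x\le L$ and $g$ is superadditive,
\begin{equation}\label{eq:excess}
\sum_b\bigl(v_b(S_b)-uL^{\ell_b}\ind{S_b\ne\emptyset}\bigr)\le\sum_b\sum_KL^{\ell_K}g\bigl(|S_b\cap K|/L\bigr)\le X.
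\end{equation}
The next two lemmas bound the payments on the two sides in terms of $X$.

\begin{lemma}\label{lem:revenue}
The buyers pay at most $\E[X]+2W/L$ in expectation.
\end{lemma}
\begin{proof}
Fix a buyer. Given that her type is $\ell$, let $\nu_\ell$ be her expected value, $P_\ell$ her expected payment, and $a_\ell$ the probability that her bundle is nonempty. Set $a_0=0$. Interim IR gives $P_\ell\le\nu_\ell\le L^\ell$. Type $\ell\ge2$ can report $\ell-1$, so
\[
\nu_\ell-P_\ell\ge uL^\ell a_{\ell-1}-L^{\ell-1}.
\]
For $\ell=1$ the same inequality follows from IR. Rearranging,
\[
P_\ell\le(\nu_\ell-uL^\ell a_\ell)+uL^\ell(a_\ell-a_{\ell-1})+L^{\ell-1}.
\]
Multiply by $n_\ell/n$, and sum over $\ell$ and over the $n$ buyers. The first terms contribute at most $\E[X]$, by~\eqref{eq:excess}. Since $n_\ell L^\ell=W/L$, the second terms telescope and contribute at most $W/L$. The third terms contribute $W/L$.
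\end{proof}

\begin{lemma}\label{lem:cost}
The sellers receive at least $(1+\delta)\bigl(\E[X]-dW/(2\sqrt L)\bigr)$ in expectation.
\end{lemma}
\begin{proof}
We begin with Myerson's payment argument~\cite{Mye81}. Fix a seller $j$ of level $\ell$, and put $\lambda=(1+\delta)L^{\ell-1}$. Given $U_j=t$, let $x(t)$ be her probability of selling and $P(t)$ her expected payment, and let $\psi(t)=P(t)-\lambda\sigma(t)x(t)$. Incentive compatibility implies that $x$ is nonincreasing, and that
\[
\psi(t)\ge\psi(t')+\lambda\bigl(\sigma(t')-\sigma(t)\bigr)x(t')\qquad\text{for }t<t'.
\]
IR gives $\psi(1)\ge0$. Summing over fine partitions of $[t,1]$ yields $\psi(t)\ge\lambda\int_t^1\sigma'(r)x(r)\dd r$. Her expected payment is therefore at least
\begin{equation}\label{eq:myerson}
\lambda\int_0^1\bigl(\sigma(t)+t\sigma'(t)\bigr)x(t)\dd t=\lambda\,\E\bigl[\gamma(U_j)\ind{j\text{ is sold}}\bigr].
\end{equation}

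Now fix a block $K$. Let $\Gamma(\theta)=\P(\gamma(U_j)\le\theta)$, and let $\hat\Gamma(\theta)$ be the fraction of $j\in K$ with $\gamma(U_j)\le\theta$. At least $L(q_K-\hat\Gamma(\theta))_+$ of the sold items of $K$ have $\gamma(U_j)>\theta$. Hence
\[
\frac1L\sum_{j\in K\text{ sold}}\gamma(U_j)\ \ge\ \int_0^d\bigl(q_K-\Gamma(\theta)\bigr)_+\dd\theta-\int_0^d\bigl|\hat\Gamma(\theta)-\Gamma(\theta)\bigr|\dd\theta.
\]
Because $\gamma$ is nondecreasing, the first integral equals $\int_0^{q_K}\gamma(t)\dd t=g(q_K)$. The second has expectation at most $d/(2\sqrt L)$, since $\hat\Gamma(\theta)$ has mean $\Gamma(\theta)$ and variance at most $1/(4L)$. Summing~\eqref{eq:myerson} over all sellers and using $\sum_KL^{\ell_K}=W$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b) and (c)]
Budget balance and the two lemmas give $\delta\,\E[X]\le(d+2)W/\sqrt L$. Thus $\E[X]=o(W)$ as $L\to\infty$, uniformly over all mechanisms. By~\eqref{eq:excess}, the buyers' expected total value is at most $uW+\E[X]=(u+o(1))W$.

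The expected welfare is then at most $(u+\mu+o(1))W$. For $u=e^{-d}$ we have $u+\mu=\rho_d$, and~\eqref{eq:bench} proves (b).

The expected gains from trade are at most $(u+o(1))W$, while the optimal gains are at least $(1-\mu-o(1))W$. For $d=1$ we have $u/(1-\mu)=1/(1+\ln(1/u))$. Choosing $u$ small and then $L$ large proves (c).
\end{proof}

\section{Optimal Approximation for MPH-$d$ Buyers}\label{sec:upper}

\subsection{The Adjusted VCG Mechanism}

Given prices $p\in\mathbb{R}_{\ge0}^{\cS}$ that do not depend on any report, the mechanism of~\cite{BD14,DFLLR} works as follows.
\begin{itemize}
\item Let $\hat S$ be the set of sellers $j$ who report a value of at most $p_j$.
\item Choose a feasible allocation of items of $\hat S$ that maximizes $\sum_b\bigl(v_b(S_b)-p(S_b)\bigr)$. Let $G$ be the maximum, and let $G_{-b}$ be the maximum without buyer $b$.
\item Charge buyer $b$ the amount $p(S_b)+G_{-b}-\sum_{b'\ne b}\bigl(v_{b'}(S_{b'})-p(S_{b'})\bigr)$, and pay $p_j$ to each seller $j$ whose item is sold.
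\end{itemize}

From now on we fix the buyers' valuations. All guarantees hold for every such profile, and hence in expectation over the buyers. Let $V(T)$ be the largest total buyer value of a feasible allocation of items of $T$. For $A\subseteq\cS$ and a nonnegative vector $x$, define
\[
\Phi(A,x)=\max_{T\subseteq A}\bigl(V(T)+x(A\setminus T)\bigr).
\]
This is the optimal welfare if only the sellers in $A$ are present and their values are $x$. It is nondecreasing in $x$, it depends only on the coordinates in $A$, and $\OPT=\Phi(\cS,c)$.

If the buyers are subadditive, then so is $V$, as one sees by splitting each bundle. If they are MPH-$d$, then so is $V$. Indeed, take a feasible allocation $(S_b)$ and a clause $w_b$ of each $v_b$. Then $T\mapsto\sum_bw_b(T\cap S_b)$ is a clause of rank $d$ that is at most $V$ everywhere. For each $T$, some such clause attains $V(T)$.

\begin{lemma}\label{lem:vcg}
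Adjusted VCG is strong. Under truthful reports, $\SW\ge c(\cS)+G$, and $G\ge\Phi(A,p)-p(A)$ for every $A\subseteq\hat S$.
\end{lemma}
\begin{proof}
A seller only decides whether her item is available at the price $p_j$, so truth-telling is dominant and IR for her. The utility of buyer $b$ is the objective of the chosen allocation, evaluated with her true valuation, minus $G_{-b}$. Truth-telling maximizes it and gives $G-G_{-b}\ge0$. Deleting her bundle leaves a feasible allocation, so she pays at least $p(S_b)$. This gives BB.

Every sold item has $c_j\le p_j$, so $\SW\ge c(\cS)+G$. Finally, $G\ge\max_{T\subseteq A}(V(T)-p(T))=\Phi(A,p)-p(A)$.
\end{proof}

\subsection{Analysis of the Common Quantile}

Assume that $V$ is MPH-$d$. The first lemma bounds the total marginal contribution of the sellers when each in turn has her value raised to her price.

\begin{lemma}\label{lem:marginal}
Suppose that $c_j\le p_j$ for all $j\in A$. Then
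\[
\sum_{j\in A}\Bigl(\Phi\bigl(A,(c_{-j},p_j)\bigr)-\Phi(A\setminus\{j\},c)\Bigr)\le d\,\Phi(A,p).
\]
\end{lemma}
\begin{proof}
Let $T$ attain $\Phi(A,c)$, and let $w$ be a clause of $V$ with $w(T)=V(T)$. Put $D_j=\sum_{H\subseteq T:\,j\in H}w_H$, which is $0$ for $j\notin T$. Using $T\setminus\{j\}$ as a candidate for $\Phi(A\setminus\{j\},c)$ gives
\[
\Phi(A,c)-\Phi(A\setminus\{j\},c)\le\max\{D_j,c_j\}.
\]
Distinguishing whether $j$ is sold gives
\[
\Phi\bigl(A,(c_{-j},p_j)\bigr)\le\max\bigl\{\Phi(A,c),\ p_j+\Phi(A\setminus\{j\},c)\bigr\}.
\]
So the $j$-th summand is at most $\max\{D_j,p_j\}$. With $J=\{j\in T:D_j>p_j\}$, the sum is at most $\sum_{j\in J}D_j+p(A\setminus J)$.

Form $T'$ from $T$ by deleting each item of $T\setminus J$ with probability $1/d$. By the union bound, a hyperedge $H\subseteq T$ survives with probability at least $1-|H\setminus J|/d\ge|H\cap J|/d$. Hence $\E[V(T')]\ge\frac1d\sum_{j\in J}D_j$. Every item of $A\setminus J$ lies outside $T'$ with probability at least $1/d$. Therefore
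\[
\Phi(A,p)\ge\E\bigl[V(T')+p(A\setminus T')\bigr]\ge\frac1d\Bigl(\sum_{j\in J}D_j+p(A\setminus J)\Bigr).\qedhere
\]
\end{proof}

Write $c_j=s_j(U_j)$, where $s_j$ is the nondecreasing quantile function of $F_j$ and the $U_j$ are independent and uniform on $(0,1)$. Let $s(q)=(s_j(q))_j$, and define
\[
A_q=\{j:U_j\le q\},\qquad z(q)=\E\bigl[\Phi(A_q,s(q))\bigr].
\]
The second lemma controls the growth of the optimal welfare as $q$ increases.

\begin{lemma}\label{lem:growth}
For every $q\in(0,1)$,
\[
\E[\OPT]\le\E[\Phi(A_q,c)]+d\int_q^1\frac{z(t)}t\dd t.
\]
\end{lemma}
\begin{proof}
For a seller $j$ and $t\in(0,1)$, let
\[
\Delta_j(t)=\Phi\bigl(A_t\cup\{j\},(c_{-j},s_j(t))\bigr)-\Phi(A_t\setminus\{j\},c).
\]
This is nonnegative and does not depend on $U_j$. The $U_j$ are almost surely distinct. Adding the sellers outside $A_q$ in increasing order of $U_j$ gives
\[
\Phi(\cS,c)-\Phi(A_q,c)=\sum_j\ind{U_j>q}\,\Delta_j(U_j).
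\]
The right side has expectation $\int_q^1\sum_j\E[\Delta_j(t)]\dd t$. The event $j\in A_t$ has probability $t$ and is independent of $\Delta_j(t)$. Thus
\[
t\sum_j\E[\Delta_j(t)]=\E\Bigl[\sum_{j\in A_t}\Delta_j(t)\Bigr]\le d\,z(t),
\]
by Lemma~\ref{lem:marginal} with $A=A_t$ and $p=s(t)$.
\end{proof}

\thmupper*

\begin{proof}
The mechanism is strong by Lemma~\ref{lem:vcg}. When $Q=q$, the prices are $s(q)$ and all sellers in $A_q$ accept. The expected sum of their prices is $q\sum_js_j(q)$. Lemma~\ref{lem:vcg} gives
\[
\E[\SW]\ge\E[c(\cS)]+\int_{1/e}^1\Bigl(z(q)-q\sum_js_j(q)\Bigr)\frac{\mathrm{d}q}q\ge\int_{1/e}^1\frac{z(q)}q\dd q,
\]
since $\int_0^1s_j(q)\dd q=\E[c_j]$.

Let $\varphi(q)=(1-(eq)^{-d})/d$. Then $\varphi(1/e)=0$, $\varphi(1)=\rho_d$, $\varphi'\ge0$, and $\varphi'(q)+d\varphi(q)/q=1/q$. We have $c_j\le s_j(q)$ on $A_q$, so $\E[\Phi(A_q,c)]\le z(q)$. Multiply the inequality of Lemma~\ref{lem:growth} by $\varphi'(q)$, integrate over $[1/e,1]$, and exchange the order of integration:
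\[
\rho_d\,\E[\OPT]\le\int_{1/e}^1z(q)\Bigl(\varphi'(q)+\frac{d\,\varphi(q)}q\Bigr)\dd q=\int_{1/e}^1\frac{z(q)}q\dd q\le\E[\SW].\qedhere
\]
\end{proof}

\section{Mechanisms with Finitely Many Samples}\label{sec:samples}

All three mechanisms in this section run adjusted VCG with prices computed from the samples, so they are strong by Lemma~\ref{lem:vcg}. We need one more property of $\Phi$.

\begin{lemma}\label{lem:thin}
Let $V$ be MPH-$d$, and let $A'$ contain each element of $A$ independently with probability $\theta$. Then $\E[\Phi(A',p)]\ge\theta^d\,\Phi(A,p)$.
\end{lemma}
\begin{proof}
Let $T$ attain $\Phi(A,p)$, and use $T\cap A'$ as a candidate for $\Phi(A',p)$. Each hyperedge of a clause attaining $V(T)$ survives with probability at least $\theta^d$. Each item of $A\setminus T$ survives with probability $\theta\ge\theta^d$.
\end{proof}

\thmsamples*

\subsection{A Common Order Statistic}

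\begin{proof}[Proof of Theorem~\ref{thm:samples}(a)]
Let $N=k+1$. Draw one index $I\in\{1,\dots,k\}$ with
\[
\P(I\ge i)=\min\Bigl\{1,\ \sum_{l=i}^k\frac1l\Bigr\},
\]
and price every seller at her $I$-th smallest sample. Let $\pi_i=\P(I=i)$, and let $i_0$ be the least index with $\pi_{i_0}>0$. Then $\pi_i\le1/i$ for all $i$, with equality for $i>i_0$. We show that the mechanism obtains the fraction $\E[(I/N)^d]$.

For each seller $j$, condition on the multiset $x_j(1)\le\dots\le x_j(N)$ formed by her value and her samples. Her value is then $x_j(\lceil NU_j\rceil)$, with independent uniform $U_j$. So Lemma~\ref{lem:growth} applies with $s_j(t)=x_j(\lceil Nt\rceil)$. If $I=i$, every seller in $A_{i/N}$ is offered $x_j(i+1)$ and accepts. Let $z_i=\E[\Phi(A_{i/N},x(i+1))]$. By Lemma~\ref{lem:vcg} and $i\pi_i\le1$,
\begin{equation}\label{eq:sw-samples}
\E[\SW]\ge\frac1N\sum_j\sum_{i=1}^Nx_j(i)+\sum_{i=1}^k\pi_i\Bigl(z_i-\frac iN\sum_jx_j(i+1)\Bigr)\ge\sum_{i=1}^k\pi_iz_i.
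\end{equation}

For $l/N<t\le(l+1)/N$ we have $s(t)=x(l+1)$. Given $A_t$, the set $A_{l/N}$ contains each of its elements independently with probability $l/(Nt)$. Lemma~\ref{lem:thin} gives $z(t)\le(Nt/l)^dz_l$. Also, $\E[\Phi(A_{i/N},c)]\le z_i$. Hence Lemma~\ref{lem:growth} at $q=i/N$ yields
\begin{equation}\label{eq:discrete}
\E[\OPT]\le z_i+\sum_{l=i}^k\kappa_lz_l\quad(1\le i\le k),\qquad\text{where }\kappa_l=\Bigl(1+\frac1l\Bigr)^d-1.
\end{equation}

We take a nonnegative combination of these inequalities. Put $\beta_0=0$ and $\beta_i=(\beta_{i-1}+\pi_i)/(1+\kappa_i)$. Then
\[
\beta_i=(i+1)^{-d}\sum_{l\le i}\pi_ll^d
\qquad\text{and}\qquad
\beta_i-\beta_{i-1}=\pi_i-\kappa_i\beta_i.
\]
We claim that $\beta_i\ge\beta_{i-1}$. This is clear for $i\le i_0$, where $\beta_{i-1}=0$. For $i>i_0$ it is equivalent to $\beta_i\le1/(i\kappa_i)$, which we prove for all $i$ by induction. By convexity of $y\mapsto(1+y)^d$, the sequence $i\kappa_i$ is nonincreasing. So the induction hypothesis, or $\beta_0=0$ if $i=1$, gives $\beta_{i-1}\le1/(i\kappa_i)$. Then
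\[
\beta_i\le\frac{1/(i\kappa_i)+1/i}{1+\kappa_i}=\frac1{i\kappa_i}.
\]
Now multiply~\eqref{eq:discrete} by $\beta_i-\beta_{i-1}$ and sum over $i$. The coefficient of $z_l$ is $\beta_l-\beta_{l-1}+\kappa_l\beta_l=\pi_l$. With~\eqref{eq:sw-samples} we get $\E[\SW]\ge\beta_k\,\E[\OPT]$, where $\beta_k=\E[(I/N)^d]$. Averaging over the multisets removes the conditioning.

Finally, let $Q$ be as in Theorem~\ref{thm:upper}. For $1\le i\le k$,
\[
\P(I\ge i)\ge\min\{1,\ln(N/i)\}=\P(\lfloor NQ\rfloor\ge i).
\]
So $I$ stochastically dominates $\lfloor NQ\rfloor$, and $\lfloor NQ\rfloor\ge NQ(1-e/N)$. We may assume $N>ed$, as otherwise there is nothing to prove. Then
\[
\beta_k\ge(1-e/N)^d\,\E[Q^d]\ge(1-ed/N)\rho_d.\qedhere
\]
\end{proof}

\subsection{Two Samples for XOS Buyers}

\begin{proof}[Proof of Theorem~\ref{thm:samples}(b)]
Independently for each seller, use her larger sample as the price with probability $5/6$, and her smaller sample otherwise. We can write $c_j=s_j(U_j)$ and $p_j=s_j(Q_j)$, where $Q_j$ has density $(1+4q)/3$ on $[0,1]$ and all $U_j$ and $Q_j$ are independent. Let $f(q)=q(1+4q)/3$, which is increasing with $f(3/4)=1$.

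For the analysis, put $j$ in a set $A$ if $U_j\le Q_j$ and an independent coin with success probability $\min\{1,1/f(Q_j)\}$ succeeds. Then $A\subseteq\hat S$, and
\[
r:=\P(j\in A)=\int_0^1\min\{f(q),1\}\dd q=\frac9{32}+\frac14=\frac{17}{32}.
\]
Given $j\in A$, the variable $Q_j$ has density $\min\{f,1\}/r$. Let $\tilde p_j=p_j$ if $j\in A$. Otherwise, let $\tilde p_j$ be a fresh draw from the law of $p_j$ given $j\in A$. Then $\tilde p$ has independent coordinates and is independent of $A$.

The density $\min\{f,1\}/r$ is nondecreasing, so $\tilde p_j$ stochastically dominates $c_j$. Hence $\E[\Phi(\cS,\tilde p)]\ge\E[\OPT]$. The density is also at most $1/r$, so $r\,\E[\tilde p_j]\le\E[c_j]$. By Lemmas~\ref{lem:vcg} and~\ref{lem:thin},
\[
\E[G]\ge\E\bigl[\Phi(A,\tilde p)-\tilde p(A)\bigr]\ge r\,\E[\Phi(\cS,\tilde p)]-r\,\E[\tilde p(\cS)]\ge r\,\E[\OPT]-\E[c(\cS)].
\]
Adding $\E[c(\cS)]$ completes the proof.
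\end{proof}

\subsection{One Sample for Subadditive Buyers}

\begin{proof}[Proof of Theorem~\ref{thm:samples}(c)]
As in~\cite{DFLLR}, use the sample vector $c'$ as the prices, and compare with the optimum for the coordinatewise maximum $x$ of $c$ and $c'$. Write $G(c,c')$ for the value of $G$ under seller values $c$ and prices $c'$. Let $T$ attain $\Phi(\cS,x)$, and let $A=\{j:c_j\le c'_j\}$.

The items of $T\cap A$ are available at the prices $x$. If $c$ and $c'$ exchange roles, the items of $T\setminus A$ are available at the prices $x$. By subadditivity,
\begin{align*}
G(c,c')+G(c',c)&\ge V(T\cap A)+V(T\setminus A)-x(T)\\
&\ge\Phi(\cS,x)-x(\cS)\ \ge\ \OPT-c(\cS)-c'(\cS).
\end{align*}
The pairs $(c,c')$ and $(c',c)$ have the same law, whatever the correlation among the sellers. Hence $\E[c(\cS)+G]\ge\frac12\E[\OPT]$, and Lemma~\ref{lem:vcg} applies.
\end{proof}

\section{Reduction to One-Sided Mechanisms}\label{sec:blackbox}

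\thmblackbox*

\begin{proof}
Choose the prices as in Theorem~\ref{thm:upper}, \ref{thm:samples}(b) or~\ref{thm:samples}(c), and form $\hat S$ as before. Following~\cite{DFLLR}, run $M$ on the discounted valuations
\[
\hat v_b(S)=\max_{T\subseteq S\cap\hat S}\bigl(v_b(T)-p(T)\bigr).
\]
If $v_b$ is XOS, then so is $\hat v_b$: replace each clause $(w_j)_j$ by $((w_j-p_j)_+)_{j\in\hat S}$. If $v_b$ is subadditive, then so is $\hat v_b$, as one sees by splitting the maximizing set. When $M$ assigns $S_b$ to buyer $b$, give her a set $T_b\subseteq S_b\cap\hat S$ attaining the maximum, and charge her $p(T_b)$ on top of the payment in $M$. Pay each seller of a sold item her price.

This mechanism is BB, and the sellers' incentives are as in Lemma~\ref{lem:vcg}. Under any report, a buyer's utility is at most her true $\hat v_b(S_b)$ minus her payment in $M$, with equality when she is truthful. So DSIC and IR are inherited from $M$.

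The optimal one-sided welfare for the discounted valuations is $G$. In expectation over the coins of $M$, the welfare is therefore at least $c(\cS)+G/\alpha\ge(c(\cS)+G)/\alpha$. The proofs of Theorems~\ref{thm:upper} and~\ref{thm:samples} all bound $\E[c(\cS)+G]$ from below, so their guarantees lose only the factor $\alpha$.
\end{proof}

\section{Conclusion and Further Directions}

For subadditive buyers and for each MPH level, we have determined the optimal welfare ratio. It is attained with dominant strategies, pointwise budget balance and information about the sellers alone. Neither Bayesian incentives nor knowledge of the buyers' priors improves it.

Three questions remain open. For a fixed number $k\ge2$ of samples, we do not determine the best ratio for MPH-$d$ buyers, only its limit as $k$ grows. The valuations in our XOS lower bound are not submodular, so submodular buyers may allow a ratio below $e/(e-1)$. Finally, we do not know whether any strong mechanism achieves a constant ratio for XOS buyers when each seller strategically controls several items.

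\end{document}
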